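\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finding the best $k$-opt move efficiently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best $k$-opt move for a traveling salesman tour on $n$ cities by grouping the moves according to the dyadic intervals that contain their cuts, and then absorbing one cut at a time into a look-up table. For arbitrary real weights and every $k\le7$ this takes time $\tO(n^3)$. The best published bounds for $k=5,6,7$ were $O(n^{3.4})$, $O(n^4)$ and $O(n^{4.25})$. We show that these three problems are subcubic equivalent to all-pairs shortest paths, and hence solvable in truly subcubic time. For large $k$ we obtain time $n^{k/5+o(k)}$, improving on $n^{253k/1215+o(k)}$.
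\end{abstract}

\maketitle

\section{Introduction}

The $k$-opt heuristic is the standard local search for the traveling salesman problem. Given a tour $T$ in a complete graph with $n$ vertices and real edge weights $w$, a \emph{$k$-move} replaces at most $k$ edges of $T$ so as to form a tour $T'$. The \emph{cost} of the move is $w(T')-w(T)$, and the move is \emph{improving} if its cost is negative. For example, Helsgaun's solver LKH is built around a restricted search for improving $5$-moves \cite{Hel}. Our main theorem concerns the time needed to find a \emph{best} $k$-move, one of least cost.

Throughout, $k$ is fixed, and $\tO$ hides constants and powers of $\log n$, both of which may depend on $k$. Weights are added, subtracted and compared at unit cost. We let $\mu=3-\eps\in[2,3]$ be any number such that the min-plus product of two real $N\times N$ matrices can be computed in time $O(N^\mu)$. The textbook algorithm has $\mu=3$.

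\medskip
\noindent\textbf{Main Theorem.} \textit{A best $k$-move for a tour on $n$ vertices can be found
\begin{enumerate}
\item[(a)] in time $\tO(n^\mu)$ if $k\le5$, and
\item[(b)] in time $\tO(n^{\lfloor k/2\rfloor-\eps^3/k^2})$ if $k\ge6$.
\end{enumerate}
Conversely, for every $k\ge5$, detecting a negative triangle in an $N$-vertex graph reduces in time $O(N^2)$ to detecting an improving $k$-move on $O(N)$ vertices.}
\medskip

De Berg, Buchin, Jansen and Woeginger \cite{BBJW} were the first to beat exhaustive search, with time $O(n^{\lfloor2k/3\rfloor+1})$. They also proved that detecting an improving $3$-move is subcubic equivalent to all-pairs shortest paths (APSP). They asked for the exact complexity of $k$-opt in general weighted graphs, and whether the speed-up that matrix multiplication gives for $k=3$ and small integer weights extends to larger $k$. Cygan, Kowalik and Soca{\l}a \cite{CKS} extended the hardness to $k=4$ and lowered the exponents for $k\ge5$. The table compares the best exponents published in these papers with ours. Its last row uses the recent bound $\mu=2.998$ (in expected time) of Alman and Vassilevska Williams \cite{AV}.

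\begin{center}
\begin{tabular}{l|ccccccc}
$k$ & 4&5&6&7&8&9&10\\ \hline
\cite{BBJW,CKS} & 3&3.4&4&4.25&$14/3$&5&5.2\\
here, $\mu=3$ &3&3&3&3&4&4&5\\
here, $\mu=2.998$ &2.998&2.998&$<3$&$<3$&$<4$&$<4$&$<5$
\end{tabular}
\end{center}

Negative triangles, min-plus products and APSP are subcubic equivalent \cite{VW}. So the Main Theorem, with the known hardness for $k=3,4$, answers the first question for all $k\le7$ in the sense in which it was known for $k=3$: each of these problems is subcubic equivalent to APSP. It answers the second question as well. For integer weights in $[-W,W]$, a best $5$-move takes time $\tO(Wn^\omega)$, where $O(N^\omega)$ is the time for matrix multiplication (Remark~\ref{rmk:small}). For $k\ge8$ we do not prove a matching lower bound; see Remark~\ref{rmk:clique}.

The idea comes from knot theory. Bar-Natan, Bar-Natan, Halacheva and Scherich \cite{BBHS} compute finite type invariants of type $k$ in time $\tO(n^{\lceil k/2\rceil})$. They use dyadic intervals to trade order constraints for polylogarithmically many cases, after which half of a configuration can be stored in a look-up table. We make the same trade for the cuts of a tour, and then build tables recursively. Related uses of dyadic or range decompositions appear in \cite{DG} for permutation patterns and in \cite{BIJK} for $k$-opt in graphs of bounded degree. The algorithm of \cite{CKS} also groups the cuts into intervals, but of a single length. Our savings come from using all lengths.

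Readers who want only the cubic algorithm need Section~\ref{sec:dyadic} and the recurrence~\eqref{eq:key}. For large $k$, the same decomposition gives more.

\medskip
\noindent\textbf{Large-$k$ Version of the Main Theorem.} \textit{For arbitrary real weights, a best $k$-move can be found deterministically in time $O(n^{(1/5+\eta_k)k})$, where $\eta_k\to0$ as $k\to\infty$.}
\medskip

Here the constant $1/4$ of \cite{CKS} was recently lowered to $253/1215\approx0.208$ by Gaspers \cite[Theorem 11.8]{Gas}, who orders sparse graphs by correlated Gaussian labels. We borrow that method. The new point is that one ordering can serve all dyadic scales at once.

\section{Background}

\subsection{Moves and patterns}\label{sec:moves}

We recall the description of moves from \cite{BBJW,CKS}. Write $[k]=\{1,\dots,k\}$ and $T=v_0v_1\cdots v_n$, where $v_n=v_0$ and $n\ge k\ge3$. Choose \emph{cuts} $0\le x_1<\dots<x_k<n$ and delete the edges $v_{x_i}v_{x_i+1}$. Cut $i$ has two \emph{ends} $(i,0)$ and $(i,1)$, located at $v_{x_i}$ and $v_{x_i+1}$. What remains of $T$ is $k$ paths, possibly single vertices, joining $(i,1)$ to $(i+1,0)$ with indices modulo $k$.

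A \emph{pattern} is a perfect matching $M$ of the $2k$ ends. It is \emph{valid} if it joins the paths into one cycle, a property that does not depend on the positions $x_i$. Deleted edges may be put back, so the cuts and valid patterns describe exactly the $k$-moves. The cost of the move is
\[
\sum_{\{(i,a),(j,b)\}\in M}w(v_{x_i+a}v_{x_j+b})-\sum_{i=1}^kw(v_{x_i}v_{x_i+1}).
\]

Identifying the two ends of each cut turns $M$ into a $2$-regular multigraph $D$ on $[k]$, in which a loop counts twice toward the degree. Charge the $i$th term of the second sum to one edge of $D$ at $i$. With $L=\lceil\log_2n\rceil$, the least cost of a move with pattern $M$ is then
\begin{equation}\label{eq:ordered}
\min_{0\le x_1<\dots<x_k<2^L}\ \sum_{e=ij\in E(D)}f_e(x_i,x_j).
\end{equation}
Here each $f_e$ is a $2^L\times2^L$ table with entries in $\R\cup\{\infty\}$. Entries that do not describe an edge of the graph, such as those with an argument at least $n$, are $\infty$. We call \eqref{eq:ordered}, for an arbitrary $2$-regular $D$ and arbitrary tables, an \emph{ordered problem}.

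\subsection{Min-plus products}

The \emph{min-plus product} of matrices $A$ and $B$ has entries $\min_z(A(x,z)+B(z,y))$. An entry $\infty$ can be simulated by a sufficiently large number.

\begin{thm}[{Alman--Vassilevska Williams \cite[Theorem 2]{AV}}]
A Las Vegas algorithm computes the min-plus product of two real $N\times N$ matrices in expected time $O(N^{2.998})$, using only comparisons, additions and subtractions of reals.
\end{thm}

When we use this algorithm, our time bounds hold in expectation.

Without the inequalities in \eqref{eq:ordered}, min-plus products would solve the problem directly, since each variable occurs in at most two terms and one product removes it. The inequalities tie $x_i$ to $x_{i-1}$ and $x_{i+1}$ as well. The next section, which makes no reference to tours, shows how to cut these extra ties.

\section{Computational Preliminaries: Minimizing using Dyadic Intervals}

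\subsection{Minimizing with look-up tables}

\begin{thm}\label{thm:ordered}
Let $r\ge2$ be an integer and let $k\le2r+1$. An ordered problem with $k$ variables can be solved in time $O(L^{k-1}2^{\max(r,\mu)L})$.
\end{thm}

The reason is a dichotomy. At scales where the variables occupy at most $r$ dyadic intervals, we can afford to try all possibilities. At the first scale where they occupy more, some variable is alone in its interval. Its order relative to the others is then already decided, and it can be absorbed into a table.

\subsection{Dyadic intervals}\label{sec:dyadic}

We identify an integer in $[0,2^L)$ with its $L$-bit string, most significant bit first. A \emph{dyadic interval} is the set of strings with a given prefix. The \emph{profile} of an increasing tuple $(x_1,\dots,x_k)$ is $(d_1,\dots,d_{k-1})\in[L]^{k-1}$, where $d_i$ is the first position at which $x_i$ and $x_{i+1}$ differ. It records which variables share a dyadic interval at each scale.

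A \emph{layered problem} with $k$ variables and depth $L$ consists of a $2$-regular multigraph $D$ on $[k]$, tables $f_e$ as above, and partitions $P_1,\dots,P_L$ of $[k]$, each refining or equal to the one before. We call $u\in[L]$ a \emph{layer} and the parts of $P_u$ \emph{blocks}. A tuple of $L$-bit strings is \emph{consistent} if $x_i$ and $x_j$ have the same $u$th bit whenever $i$ and $j$ lie in the same block of $P_u$. The task is to minimize $\sum_{e=ij}f_e(x_i,x_j)$ over consistent tuples. Thus there are no inequalities, and we choose one bit freely for each pair $(u,B)$ with $B\in P_u$.

\begin{lem}\label{lem:layer}
The value of an ordered problem is the least of the values of $L^{k-1}$ layered problems with the same $D$ and $L$. Each can be written down in time $O(4^L)$.
\end{lem}

\begin{proof}
Fix $d\in[L]^{k-1}$. Let $P_u$ be the partition of $[k]$ into intervals that separates $i$ from $i+1$ exactly when $d_i\le u$. A tuple is consistent exactly when, for all $i<k$, the strings $x_i$ and $x_{i+1}$ agree before position $d_i$. So a tuple is increasing with profile $d$ exactly when it is consistent and, for all $i<k$, bit $d_i$ of $x_i$ is $0$ and bit $d_i$ of $x_{i+1}$ is $1$. Each of these last conditions involves one variable. We impose it by setting the offending entries of a table containing that variable to $\infty$.
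\end{proof}

We use two operations on layered problems.

\medskip
\noindent\textbf{\emph{Fixing.}} Run through all choices of the bits in the first $h$ layers. There are $2^{|P_1|+\dots+|P_h|}$ choices. Each leaves a layered problem of depth $L-h$, whose tables are restrictions of the old ones and are written down in time $O(4^{L-h})$.

\medskip
\noindent\textbf{\emph{Elimination.}} Suppose that $\{s\}$ is a block of $P_1$. It is then a block of every $P_u$, so consistency does not constrain $x_s$. If $s$ lies on two edges $e=is$ and $e'=sj$, possibly with $i=j$, replace them by one edge $ij$ with the look-up table
\[
f(x,y)=\min_z\big(f_e(x,z)+f_{e'}(z,y)\big).
\]
If $s$ lies on a loop $e$, remove the loop and set aside the constant $\min_zf_e(z,z)$. In either case, delete $s$. In time $O(2^{\mu L})$ we have reduced to a layered problem with $k-1$ variables.

\subsection{Proof and refinement of Theorem~\ref{thm:ordered}}\label{sec:proof}

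\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Put $\rho=\max(r,\mu)$. By Lemma~\ref{lem:layer}, it is enough to solve layered problems with $k\le2r+1$ variables in time $\tau_k(L)=O(2^{\rho L})$. We use induction on $k$.

The layers with at most $r$ blocks are the first $h$ layers, for some $0\le h\le L$. Fix their bits, in at most $2^{rh}$ ways. If $h=L$, each choice leaves a single sum to evaluate, and we are done. This covers the base cases $k\le r$.

Otherwise $P_{h+1}$ has at least $r+1$ blocks. Since $2(r+1)>k$, one of them is a singleton. Eliminate it from each remaining problem and recurse. The time is at most
\begin{equation}\label{eq:key}
2^{rh}\Big(O\big(2^{\mu(L-h)}\big)+\tau_{k-1}(L-h)\Big)=O\big(2^{rh+\rho(L-h)}\big)=O(2^{\rho L}).\qedhere
\end{equation}
\end{proof}

When $r\ge3$, this algorithm gains nothing from a fast product if almost all layers have exactly $r$ blocks. In that case the product can be applied to those layers instead.

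\begin{prop}\label{prop:refine}
Let $r\ge3$ and $k\in\{2r,2r+1\}$. A layered problem with $k$ variables can be solved in time $O(2^{(r-\eps^3/k^2)L})$.
\end{prop}

\begin{proof}
The case $\eps=0$ was just proved, so let $0<\eps\le1$. Suppose that layered problems with $k-1$ variables can be solved in time $O(2^{(r-\gamma)L})$, where $0<\gamma\le\eps$. We show that $k$ variables take time $O(2^{(r-\gamma\eps/k)L})$.

Let $\ell_0$, $\ell_1$ and $\ell_2$ be the numbers of layers with fewer than $r$, exactly $r$, and more than $r$ blocks. We have two methods.

The first fixes the first $\ell_0+\ell_1$ layers and, if $\ell_2>0$, eliminates a singleton and calls the algorithm for $k-1$ variables. As $\mu\le r-\gamma$, it takes time $O(2^{rL-S_1})$, where
\[S_1=\ell_0+\gamma\ell_2.\]

The second runs through the bits of the first $\ell_0$ and the last $\ell_2$ layers, in at most $2^{(r-1)\ell_0+k\ell_2}$ ways. The middle layers all carry the same partition into $r$ blocks. What remains is therefore a choice of $r$ independent strings of length $\ell_1$, and each term depends on at most two of them. Run through $r-3$ of these strings. The function of the last three has the form $A(x,z)+B(z,y)+C(x,y)$, and one min-plus product minimizes it. The time is $O(2^{rL-S_2})$, where
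\[S_2=\ell_0+\eps\ell_1-(k-r)\ell_2.\]

Now
\[
(k-r+\eps)S_1+\gamma S_2=(k-r+\eps+\gamma)\ell_0+\gamma\eps(\ell_1+\ell_2)\ge\gamma\eps L.
\]
The two coefficients on the left are positive and sum to at most $k$. Hence $\max(S_1,S_2)\ge\gamma\eps L/k$, and the better method meets the claimed bound.

By the preceding proof, with $r-1$ in place of $r$, problems with $2r-1$ variables take time $O(2^{\max(r-1,\mu)L})$, which is $O(2^{(r-\eps)L})$. Starting from $\gamma=\eps$, we get the saving $\eps^2/(2r)$ for $2r$ variables and $\eps^3/(2r(2r+1))$ for $2r+1$ variables. Each is at least $\eps^3/k^2$ for its value of $k$.
\end{proof}

\subsection{Many variables}

For large $k$ we absorb the edges of $D$ into a single table, one after another. Given an ordering $e_1,\dots,e_k$ of the edges, call a block \emph{open at step $j$} if it meets both an edge among $e_1,\dots,e_j$ and an edge among $e_{j+1},\dots,e_k$.

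\begin{lem}\label{lem:sweep}
If each $P_u$ has at most $b$ open blocks at each step, then the layered problem can be solved in time $O(L^{O(1)}2^{(b+2)L})$.
\end{lem}

\begin{proof}
Let $F_j$ be the table indexed by the bits $(u,B)$ with $B$ open at step $j$, whose entries are the minima of $f_{e_1}+\dots+f_{e_j}$ over the other bits occurring in this sum. Those other bits occur in no later term. Thus $F_0=0$, the answer is $F_k$, and $F_j$ is obtained by minimizing $F_{j-1}+f_{e_j}$ over the bits that are not open at step $j$. This sum involves at most $b+2$ bits from each layer.
\end{proof}

\begin{prop}\label{prop:order}
For every $\eta>0$ there is a $k_0$ such that every layered problem with $k\ge k_0$ variables has an edge ordering in which each $P_u$ has at most $(1/5+\eta)k$ open blocks at each step.
\end{prop}

\begin{proof}
We sort the edges by random labels. The labels, and the passage from finitely many thresholds to all steps, are adapted from \cite{Gas}, which builds on the Gaussian waves of \cite{CGHV,Lyo}.

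\smallskip
\emph{A cubic graph.} Any two blocks are nested or disjoint. So there is a rooted binary tree with leaf set $[k]$ in which every block is the set of leaves below some node. Add the edges of $D$ to this tree, and join the root to a new vertex carrying a loop. The result is a connected cubic multigraph $G$ with $2k$ vertices. Its universal cover is the $3$-regular tree $\T$.

\smallskip
\emph{Vectors.} For an edge $\alpha$ and a vertex $z$ of $\T$, let $j$ be the distance from $z$ to the nearer end of $\alpha$. For a positive integer $R$, put
\[
\varphi_\alpha(z)=\begin{cases}2^{-j/2}/\sqrt{2R}&\text{if }j<R,\\0&\text{otherwise.}\end{cases}
\]
There are $2^{j+1}$ vertices at distance $j$, so $\varphi_\alpha$ is a unit vector. Suppose that the path joining distinct edges $\alpha$ and $\beta$ has $\nu$ vertices, with $\nu=1$ when the edges touch. Then
\[
\lim_{R\to\infty}\langle\varphi_\alpha,\varphi_\beta\rangle=2^{-\nu/2}\big(1+\nu/\sqrt8\big).
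\]
Indeed, in the branch that leaves the path through $\alpha$, the $2^j$ vertices at distance $j$ from $\alpha$ are at distance $j+\nu$ from $\beta$. This branch contributes $2^{-\nu/2}/2$ in the limit, as does the branch through $\beta$. In each of the $\nu$ side branches, there are $2^{j-1}$ vertices at distance $j\ge1$ from the path, and their distances to $\alpha$ and $\beta$ sum to $\nu-1+2j$. Such a branch contributes $2^{-(\nu-1)/2}/4$. The path itself contributes $O(1/R)$.

For $\nu=1,3,4,5$ the limit exceeds $0.957$, $0.728$, $0.603$, $0.489$ respectively, and hence exceeds $\cos18^\circ$, $\cos45^\circ$, $\cos54^\circ$, $\cos63^\circ$. We can therefore fix an absolute constant $R$ for which
\begin{equation}\label{eq:angles}
\frac{\angle(\varphi_\alpha,\varphi_\beta)}{\pi}\le
\begin{cases}1/10&\text{if }\nu=1,\\(\nu+2)/20&\text{if }\nu=3,4,5.\end{cases}
\end{equation}

For an edge $e$ of $D$ with lift $\alpha$, and a vertex $v$ of $G$, put
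\[
\psi_e(v)=\Big(\sum_{z\text{ over }v}\varphi_\alpha(z)^2\Big)^{1/2}.
\]
Then $\psi_e$ is a unit vector. It does not depend on the lift, because deck transformations permute the lifts of $e$ transitively. Cauchy--Schwarz in each fibre gives $\langle\psi_e,\psi_{e'}\rangle\ge\langle\varphi_\alpha,\varphi_\beta\rangle$ for \emph{any} lifts $\alpha$ of $e$ and $\beta$ of $e'$.

\smallskip
\emph{Labels.} Take independent standard normal variables $g_v$, one for each vertex of $G$, and give $e$ the label $t_e=\sum_v\psi_e(v)g_v$. A threshold $t$ \emph{separates} two edges if exactly one of their labels is at most $t$.

If $\psi_e$ and $\psi_{e'}$ make the angle $\theta\le\pi/2$, then $t$ separates $e$ and $e'$ with probability at most $\theta/\pi$. To see this, write the two labels as $Z\cos(\theta/2)\pm Z'\sin(\theta/2)$, with $Z$ and $Z'$ independent standard normals. Given $Z'$, separation means that $Z$ lies in an interval centered at $t/\cos(\theta/2)$ whose length does not depend on $t$. This is most likely for $t=0$, where the overall probability is $\theta/\pi$ by rotational symmetry.

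\smallskip
\emph{One block.} Say that $t$ \emph{splits} a block if it separates two edges of $D$ that meet the block. We claim that a block $B$ of size $s$ is split with probability at most $s/5$. For $s\ge5$ there is nothing to prove. For $s=1$ the probability is at most $1/10$, by \eqref{eq:angles}.

Let $2\le s\le4$. Lift the binary subtree with leaf set $B$ to $\T$. Two lifts of edges of $D$ are attached to each of its leaves, and every edge of $D$ meeting $B$ has a lift among these $2s$ edges. List them cyclically, in the order in which a walk around the subtree meets them. Of the $2s$ consecutive pairs, $s$ share a leaf and have $\nu=1$. Each of the other $s$ pairs is attached to consecutive leaves, at some distance $j\in\{2,3,4\}$, and has $\nu=j+1$. The walk traverses each of the $2s-2$ edges of the subtree twice, so these distances sum to $4s-4$.

By \eqref{eq:angles}, the expected number of consecutive pairs whose projections are separated by $t$ is at most
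\[
\frac{s}{10}+\frac{(4s-4)+3s}{20}=\frac{9s-4}{20}.
\]
If $t$ splits $B$, then it separates at least two such pairs, since the list is cyclic. So $B$ is split with probability at most $(9s-4)/40$, which is at most $s/5$ because $s\le4$.

\smallskip
\emph{All blocks and all steps.} By the claim, a given threshold splits at most $k/5$ blocks of a given partition in expectation. Fix an integer $m\ge8/\eta$, and choose $m-1$ thresholds that divide $\R$ into $m$ intervals of equal Gaussian measure, each closed on the right. The expected number of labels in each interval is $k/m$.

The vector $\psi_e$ is supported within distance $R$ of $e$. So changing one $g_v$ changes at most $C$ labels, for an absolute constant $C$, and changes each of the counts just considered by at most $2C$. By the bounded differences inequality \cite{McD}, such a count exceeds its mean by $\lambda k$ with probability at most $\exp(-\lambda^2k/(4C^2))$. There are at most $k$ distinct partitions among the $P_u$. For large $k$, a union bound thus gives labels for which each chosen threshold splits at most $(1/5+\eta/2)k$ blocks of each $P_u$, and each interval contains at most $2k/m$ labels.

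Sort the edges by these labels. Each initial segment consists of the edges with labels at most $t$, where $t$ is a chosen threshold or $-\infty$, and at most $2k/m$ further edges. An open block is either split by $t$ or meets one of the further edges. Hence each $P_u$ has at most $(1/5+\eta/2)k+4k/m\le(1/5+\eta)k$ open blocks.
\end{proof}

\section{Main Result}

We now return to tours. The upper bounds follow quickly from the previous section. The converse follows the style of the reductions in \cite{BBJW,CKS}, with two extra cuts that prevent a long move from profiting from more than one triangle.

\medskip
\noindent\textbf{Main Theorem.} \textit{A best $k$-move can be found in time $\tO(n^\mu)$ if $k\le5$, and in time $\tO(n^{\lfloor k/2\rfloor-\eps^3/k^2})$ if $k\ge6$. For every $k\ge5$, detecting a negative triangle in an $N$-vertex graph reduces in time $O(N^2)$ to detecting an improving $k$-move on $O(N)$ vertices.}

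\begin{proof}
The number of valid patterns depends only on $k$. By Section~\ref{sec:moves}, each gives an ordered problem with $2^L<2n$. For $k\le5$, apply Theorem~\ref{thm:ordered} with $r=2$. For $k\ge6$, apply Lemma~\ref{lem:layer} and Proposition~\ref{prop:refine} with $r=\lfloor k/2\rfloor$. This gives the least cost. To recover the cuts, determine their bits one at a time, using entries $\infty$ to forbid a value. That takes $kL$ further calls.

For the converse, by taking three copies of the vertex set and giving non-edges a large weight, we may assume that the graph is complete tripartite. Let its parts be $X,Y,Z$, each of size $N$, and let its weights be $a(x,y)$, $b(y,z)$, $c(z,x)$, all in $[-W,W]$ with $W>0$.

Build a tour $T$ on $6N+4$ vertices whose edges are alternately \emph{marked}, with weight $0$, and \emph{unmarked}, with weight $-16W$. In order along $T$, the marked edges are
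\[
pp',\qquad xx'\ (x\in X),\qquad qq',\qquad yy'\ (y\in Y),\qquad zz'\ (z\in Z),
\]
and each is traversed from its unprimed to its primed end. Give weights to the following edges outside $T$:
\begin{gather*}
w(p'q)=w(q'p)=-6W,\\
w(xy)=4W+a(x,y),\qquad w(y'z')=4W+b(y,z),\qquad w(zx')=4W+c(z,x).
\end{gather*}
Call the edges in the second line \emph{triangle edges}; each weighs at least $3W$. All other edges outside $T$ get weight $16W$.

Given $x,y,z$, delete $pp'$, $xx'$, $qq'$, $yy'$, $zz'$ and add $p'q$, $q'p$, $xy$, $y'z'$, $zx'$. The result is the tour
\[
x'\cdots q,\quad p'\cdots x,\quad y\cdots q',\quad p\cdots z',\quad y'\cdots z,
\]
where dots denote paths of $T$. This $5$-move costs $a(x,y)+b(y,z)+c(z,x)$. It remains to show that every improving move, of any size, has this form.

Consider the edges that an improving move actually deletes and adds. The only negative contributions to its cost come from $p'q$ and $q'p$, and they total at least $-12W$. So the move deletes no unmarked edge and adds no edge of weight $16W$. Since the marked edges are disjoint, the deleted and added edges form disjoint alternating cycles. Such a cycle is either the square $pp'qq'$, or it passes through $X$, $Y$ and $Z$ in rotation and contains a positive multiple of three triangle edges.

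The square must occur, as the cost is negative. It cannot occur alone, because it splits $T$ into two cycles. Six or more triangle edges would make the cost at least $18W-12W>0$. So there are exactly three, and the move has the stated form.
\end{proof}

\begin{rmk}\label{rmk:small}
With the textbook product, the algorithm is deterministic and uses space $O(n^2)$, since the recursion in \eqref{eq:key} has depth at most $k$ and treats its cases one at a time. If the weights are integers in $[-W,W]$ with $W\ge1$, then every finite table entry is an integer of size $O(W)$. Such $N\times N$ min-plus products take time $O(WN^\omega)$ up to logarithmic factors \cite{AGM}. So the upper bounds hold with $\mu=\omega$, at the price of a factor $\tO(W)$.
\end{rmk}

\begin{rmk}\label{rmk:clique}
The jumps in the exponent at $k=8$ and $k=10$ reflect cliques inside the ordered problem. Let $H$ be $K_4$ with two disjoint edges doubled, or $K_5$. It is $4$-regular, with $k=8$ or $10$ edges. Split each vertex $v=1,2,\dots$ of $H$ into indices $2v-1$ and $2v$ of degree two. Restrict $x_{2v-1}$ to the values $2(vN+a)$ and $x_{2v}$ to the values $2(vN+a)+1$, for $0\le a<N$. Add the penalty $\Lambda(x_{2v}-x_{2v-1})$, which is a sum of terms in one variable each. For large $\Lambda$, this forces both indices to choose the same $a$. So these ordered problems are at least as hard as finding a $4$-clique or a $5$-clique of minimum weight. We do not know whether the same is true of $k$-opt itself, where the order of the cuts cannot be prescribed.
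\end{rmk}

Finally, replacing the recursion of Section~\ref{sec:proof} by a single growing table gives the bound for large $k$.

\medskip
\noindent\textbf{Main Theorem} (large-$k$ version). \textit{For arbitrary real weights, a best $k$-move can be found deterministically in time $O(n^{(1/5+\eta_k)k})$, where $\eta_k\to0$ as $k\to\infty$.}

\begin{proof}
Let $\eta>0$ and $k\ge k_0(\eta)$. For each valid pattern, Lemma~\ref{lem:layer} gives $\tO(1)$ layered problems. For each of them, find the ordering of Proposition~\ref{prop:order} by trying all $k!$ orderings, and apply Lemma~\ref{lem:sweep}. Recover the cuts as before. The total time is $\tO(n^{(1/5+\eta)k+2})$, and $\eta$ may tend to $0$ as $k$ grows.
\end{proof}

\end{document}
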